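\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Minimal hyperspheres of large index, without gluing]{Minimal hyperspheres of large Morse index, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlotto proved that a nearly round conformal class on $S^4$ whose Weyl tensor vanishes around two antipodal points contains a converging sequence of metrics with embedded minimal hyperspheres of bounded volume and diverging Morse index. We give an elementary proof, in which Hsiang's hyperspheres are left unperturbed and the conformal factors are given by a formula. If the metrics need not stay close to the round one, a single metric suffices, on any four-manifold that is conformally flat on some open set.
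\end{abstract}

\maketitle

\section{Introduction}

Chern's spherical Bernstein problem asks whether the equators are the only embedded minimal hyperspheres of a round sphere. In $S^4$ they are not: Hsiang \cite{Hsi} found infinitely many others, which accumulate on the suspension of the Clifford torus. Carlotto \cite{Car} showed that a similar degeneration occurs in many conformal classes other than the round one, and that it drives the Morse index to infinity while volume and topology stay under control. The purpose of this article is to give a short proof of his theorem.

Fix an integer $q\geq 3$ and $\alpha\in(0,1/2)$. We write $\Gamma(q,\alpha)$ for the space of $\Cc^{q,\alpha}$ metrics on $S^4$, $\gamma_0$ for the round metric, and $\|\cdot\|_{q,\alpha}$ for the H\"older norm defined by $\gamma_0$. Two metrics are \textsl{conformal} if one is a pointwise multiple of the other. The letter $C$ denotes constants depending only on $q$ and $\alpha$.

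\begin{theorem}\label{thm:main}
There is $\delta_0>0$ with the following property. Let $\gamma\in\Gamma(q+1,\alpha)$ satisfy $\|\gamma-\gamma_0\|_{q+1,\alpha}<\delta\leq\delta_0$, and assume that its Weyl tensor vanishes around two antipodal points. Then there are metrics $\gamma_k$, converging in $\Gamma(q,\alpha)$, and embedded hyperspheres $M_k$ such that:
\begin{enumerate}
\item[i)] $\gamma_k$ is conformal to $\gamma$;
\item[ii)] $M_k$ is minimal in $(S^4,\gamma_k)$;
\item[iii)] $\Ind(M_k)\to\infty$;
\item[iv)] $\mathscr{H}^3(M_k,\gamma_k)\leq 2\pi^3$;
\item[v)] $\|\gamma_k-\gamma_0\|_{q,\alpha}\leq C\delta$; in particular, the Ricci curvature of $\gamma_k$ has a uniform positive lower bound.
\end{enumerate}
\end{theorem}

Items i)--iii) form the main theorem of \cite{Car}, Theorem 1.1 there. Items iv) and v) are the further properties that \cite{Car} records outside that statement. If v) is not required, more is true and the proof takes a few lines.

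\begin{theorem}\label{thm:single}
Let $(N,\gamma)$ be a four-manifold with a $\Cc^{q+1,\alpha}$ metric whose Weyl tensor vanishes on a nonempty open set $O$. Then some $\Cc^{q+1,\alpha}$ metric $\hat\gamma$, conformal to $\gamma$ and equal to it outside $O$, admits embedded minimal hyperspheres $M_k$ with $\mathscr{H}^3(M_k,\hat\gamma)\leq 2\pi^3$ and $\Ind(M_k)\to\infty$.
\end{theorem}

For $N=S^4$, the constant sequence $\gamma_k=\hat\gamma$ already satisfies i)--iv).

Let us place these statements and their proofs among earlier results.
\begin{itemize}
\item To our knowledge, the only previous proof of Theorem \ref{thm:main} is that of \cite{Car}. It perturbs the singular limit of Hsiang's hyperspheres by means of Lockhart--McOwen theory and the implicit function theorem. It then glues in pieces of those hyperspheres, using weighted Schauder estimates and a Picard iteration, and obtains iii) from Sharp's compactness theorem \cite{Sha}. None of these tools is used here. We do keep two ideas of \cite{Car}: to make the metric round near the poles first, and to use conformal factors equal to one along the hypersurface.
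\item It is well known that a conformal change can prescribe the mean curvature of a given submanifold; see \cite[Theorem 4.14]{Zha}, and \cite{BMS} for an application after a cut-and-paste construction. Formula \eqref{eq:phi} below is an instance of this device.
\item For the round metric, Carlotto, Schulz and Wiygul \cite{CSW} proved that the index of Hsiang's hypersurfaces grows at least linearly along the sequence. We only need divergence, which follows from the instability of the Clifford cone, as in Simons \cite{Sim}.
\item A three-dimensional precedent for Theorem \ref{thm:single} is due to Hass, Norbury and Rubinstein \cite{HNR}, who gave every three-manifold a metric with minimal spheres of unbounded index. They prescribe neither the conformal class nor an area bound.
\end{itemize}

Both proofs rest on the fact that Hsiang's hyperspheres converge smoothly away from two points. In particular they eventually miss a fixed ball. The complement of that ball is conformally a Euclidean ball, so it fits into any conformally flat region, carrying the whole sequence with it. This gives Theorem \ref{thm:single}. For Theorem \ref{thm:main} we instead make the metric round near the two points. Hsiang's hyperspheres then fail to be minimal only on a fixed compact set where they do not degenerate, and there an explicit conformal factor cancels their mean curvature.

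Section \ref{sec:prelim} collects what we need about Hsiang's hyperspheres and conformally flat charts. Theorem \ref{thm:single} is proved in Section \ref{sec:trans} and, independently, Theorem \ref{thm:main} in Section \ref{sec:deform}. Section \ref{sec:concl} contains two remarks. Hsiang's theorem, which is also the starting point of \cite{Car}, is reproved in Appendix \ref{app} in the form we use. Thus the only substantial result taken on trust is the classical Weyl--Schouten theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Clifford football and Hsiang's hyperspheres}
Away from the poles $x_5=\pm1$, we write the points of $S^4\subset\mathbb{C}^2\times\R$ as
\[
\Big(\sech t\,\cos(\omega+\tfrac\pi4)\,e^{i\theta_1},\ \sech t\,\sin(\omega+\tfrac\pi4)\,e^{i\theta_2},\ \tanh t\Big),\qquad t\in\R,\ |\omega|\leq\tfrac\pi4,
\]
so that
\[
\gamma_0=\sech^2t\,\big(dt^2+d\omega^2+\cos^2(\omega+\tfrac\pi4)\,d\theta_1^2+\sin^2(\omega+\tfrac\pi4)\,d\theta_2^2\big).
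\]
The closure $M$ of $\{\omega=0\}$ is the \textsl{Clifford football} of \cite{Car}. Away from the poles it is a smooth minimal hypersurface, with principal curvatures $0$ and $\pm\cosh t$. Its volume element, integrated in $\theta_1$ and $\theta_2$, is $2\pi^2\sech^3t\,dt$.

\begin{theorem}[Hsiang \cite{Hsi}; see Appendix \ref{app}]\label{thm:Hsi}
There are numbers $T_k\to\infty$ and smooth functions $w_k:(-T_k,T_k)\to(-\frac\pi4,\frac\pi4)$, converging smoothly to zero on compact intervals, such that the closure $E_k$ of $\{|t|<T_k,\ \omega=w_k(t)\}$ is a smooth embedded minimal hypersphere in $(S^4,\gamma_0)$.
\end{theorem}

We shall discard finitely many values of $k$ whenever this is convenient.

\subsection{Volume and index}

\begin{lemma}\label{lem:volind}
\begin{enumerate}
\item[(a)] $\limsup_k\mathscr{H}^3(E_k,\gamma_0)\leq\pi^3+2\pi^2<2\pi^3$.
\item[(b)] Suppose that $E_k$ is minimal for $g_k\in\Gamma(q,\alpha)$, and that $g_k=\gamma_0$ on a neighborhood of the north pole independent of $k$. Then the index of $E_k$ in $(S^4,g_k)$ tends to infinity.
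\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $E_k$ we have $\Delta x_5=-3x_5$ and $|\nabla x_5|^2\leq1-x_5^2$, hence $\int_{E_k}(4x_5^2-1)\leq0$. The integrand exceeds $1$ where $x_5^2>1/2$ and is at least $-1$ elsewhere. Therefore
\[
\mathscr{H}^3(E_k)\leq2\mathscr{H}^3(E_k\cap\{x_5^2\leq\tfrac12\})\longrightarrow2\mathscr{H}^3(M\cap\{x_5^2\leq\tfrac12\})=\pi^3+2\pi^2.
\]

(b) Let $y_j(t)=\sin(t/2)$ on $[2\pi j,2\pi(j+1)]$ and $y_j=0$ elsewhere, and put $v_j=y_j\sqrt{\cosh t}$. The index form $Q(v)=\int|\nabla v|^2-(|A|^2+3)v^2$ of the football satisfies
\begin{align*}
\frac{Q(v_j)}{2\pi^2}&\leq\int(\dot v_j^2-2v_j^2)\sech t\,dt=\int\Big((\dot y_j+\tfrac12y_j\tanh t)^2-2y_j^2\Big)dt\\
&\leq\int\big(2\dot y_j^2-\tfrac32y_j^2\big)\,dt=-\pi.
\end{align*}
Given $m$, choose $m$ of these functions supported in the interior of the region where $g_k=\gamma_0$, and regard them as functions on $E_k$. Since $w_k\to0$ smoothly on their supports, the index form of $E_k$ is negative on each of them for large $k$. Their supports have disjoint interiors, so the index is at least $m$.
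\end{proof}

\subsection{Conformally flat charts}\label{subs:WS}
Let $\gamma_E$ be the Euclidean metric, and let $h$ be a $\Cc^{q+1,\alpha}$ metric near $0\in\R^4$ with vanishing Weyl tensor. The Weyl--Schouten theorem provides, near $0$, a function $u$ and a chart $\Psi$ with
\[
\Psi^*\gamma_E=\hat h:=e^{2u}h.
\]
(See \cite[1.165]{Bes}. The classical proof applies to $\Cc^3$ metrics; see also \cite[Theorem 1.3]{LS}.) Composing $\Psi$ with a M\"obius transformation, we may arrange that
\begin{equation}\label{eq:norm}
u(0)=0,\quad du(0)=0,\quad\Psi(0)=0,\quad D\Psi(0)=(h_{ij}(0))^{1/2}.
\end{equation}
The Schouten tensor of $\hat h$ vanishes and the components of $\Psi$ are affine for $\hat h$. If $P_h$ is the Schouten tensor of $h$, this means
\begin{equation}\label{eq:WS}
\nabla^hdu=du\otimes du-\tfrac12|du|_h^2\,h+P_h,\qquad\nabla^{\hat h}d\Psi=0.
\end{equation}
These identities express all second derivatives of $u$ and $\Psi$ through lower ones. As $P_h\in\Cc^{q-1,\alpha}$, they show that $u\in\Cc^{q+1,\alpha}$, and then that $\Psi\in\Cc^{q+2,\alpha}$. The hyperspheres $M_k$ will also be of class $\Cc^{q+2,\alpha}$.

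\section{Transplanting the hyperspheres}\label{sec:trans}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Fix $o\in S^4\setminus M$ and identify $S^4\setminus\{o\}$ with $\R^4$ by stereographic projection. By Theorem \ref{thm:Hsi}, the $E_k$ eventually avoid a fixed neighborhood of $o$. They therefore lie in the interior of one closed ball $B\subset\R^4$.

Take a conformal chart $\Psi:V\to\R^4$ with $V\subset O$. After a translation and a dilation we have $\Psi(V)\supset B$. Since $\gamma_0$ is conformal to $\gamma_E$, we can write $\Psi^*\gamma_0=e^{2f}\gamma$ with $f\in\Cc^{q+1,\alpha}(V)$. Choose $\zeta\in\Cc^\infty_c(V)$ equal to $1$ on $\Psi^{-1}(B)$, and set
\[
\hat\gamma=e^{2\zeta f}\gamma,\qquad M_k=\Psi^{-1}(E_k).
\]
Then $\Psi$ is an isometry from $(\Psi^{-1}(B),\hat\gamma)$ onto $(B,\gamma_0)$. Hence $M_k$ is minimal and has the same volume and index as $E_k\subset(S^4,\gamma_0)$. Lemma \ref{lem:volind}, with $g_k=\gamma_0$, concludes the proof.
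\end{proof}

\section{Nearly round metrics}\label{sec:deform}

After a rotation, the antipodal points in Theorem \ref{thm:main} are the poles. At each pole we use stereographic coordinates $x$ centered there, in which $\gamma_0=\lambda^2\gamma_E$ with $\lambda=2/(1+|x|^2)$, and the unit ball $B_1$ is a hemisphere. The neighborhoods where the Weyl tensor vanishes may be arbitrarily small, so to obtain v) we must check that no constant depends on their size.

\subsection{Making the metric round near the poles}

\begin{lemma}\label{lem:round}
Let $\gamma$ be as in Theorem \ref{thm:main}, with $\delta_0$ small. There are a diffeomorphism $\Phi$ of $S^4$, within $C\delta$ of the identity in $\Cc^{q+2,\alpha}$, and a metric $g\in\Gamma(q+1,\alpha)$, such that $\Phi^*g$ is conformal to $\gamma$, $g=\gamma_0$ near both poles, and $\|g-\gamma_0\|_{q+1,\alpha}\leq C\delta$.
\end{lemma}

\begin{proof}
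At one pole, apply Subsection \ref{subs:WS} to $h=\lambda^{-2}\gamma$, which is within $C\delta$ of $\gamma_E$ in $\Cc^{q+1,\alpha}(B_1)$. Put $v=\Psi-\mathrm{id}$. By \eqref{eq:norm} and continuity, there is $r\in(0,1)$ such that $|u|+|du|+|v|+|Dv|\leq C\delta$ on $B_r$.

The Christoffel symbols and the Schouten tensor of $h$ are $O(\delta)$ in $\Cc^{q-1,\alpha}$. Differentiating the first identity in \eqref{eq:WS} repeatedly thus gives $\|u\|_{\Cc^{q+1,\alpha}(B_r)}\leq C\delta$. The Christoffel symbols of $\hat h$ are then $O(\delta)$ in $\Cc^{q,\alpha}(B_r)$, and the second identity gives
\[
\|v\|_{\Cc^{q+2,\alpha}(B_r)}\leq C\delta.
\]
The constants do not depend on $r$, as we have only used the Leibniz rule and the inequality $[f]_\alpha\leq2\sup|Df|$ on $B_r$.

Let $v_0$ be the Taylor polynomial of $v$ at $0$ of degree $q+2$. Fix $\zeta\in\Cc_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set
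\[
\tilde v(x)=\zeta(x)v_0(x)+\zeta(x/r)\big(v(x)-v_0(x)\big).
\]
On $B_r$ we have $|D^j(v-v_0)|\leq C\delta r^{q+2+\alpha-j}$ for $j\leq q+2$, and $[D^{q+2}(v-v_0)]_\alpha\leq C\delta$. These powers of $r$ absorb the derivatives of $\zeta(x/r)$, so $\|\tilde v\|_{\Cc^{q+2,\alpha}}\leq C\delta$. For small $\delta_0$, the map $\mathrm{id}+\tilde v$ is therefore a diffeomorphism of $B_1$. It equals $\Psi$ on $B_{r/2}$ and the identity near $\partial B_1$.

Doing this in both hemispheres defines $\Phi$. The metric $\Phi_*\gamma$ is within $C\delta$ of $\gamma_0$ in $\Cc^{q+1,\alpha}$, and it is conformal to $\gamma_0$ near the poles. Take for $g$ the metric conformal to $\Phi_*\gamma$ that has the same volume form as $\gamma_0$.
\end{proof}

\subsection{An explicit conformal factor}

\begin{proposition}\label{pro:factor}
Let $g\in\Gamma(q+1,\alpha)$ equal $\gamma_0$ near both poles. There are functions $\varphi_k\to\varphi_\infty$ in $\Cc^{q,\alpha}(S^4)$ such that $\varphi_k$ vanishes on $E_k$ and on a fixed neighborhood of the poles, and $E_k$ is minimal for $e^{2\varphi_k}g$. If $\varepsilon=\|g-\gamma_0\|_{q+1,\alpha}$ is smaller than a constant depending only on $q$ and $\alpha$, then $\|\varphi_\infty\|_{q,\alpha}\leq C\varepsilon$.
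\end{proposition}

\begin{proof}
For a function $f$ without critical points, let $H_g(f)=\operatorname{div}_g(\nabla^gf/|df|_g)$ be the mean curvature of its level sets. Fix $\chi\in\Cc_c^\infty(-\frac\pi8,\frac\pi8)$ equal to $1$ near $0$, and choose $R$ so that $g=\gamma_0$ on $\{|t|\geq R\}$. On $\{|t|<R+1,\ |\omega|<\frac\pi4\}$ put $f_k=\omega-w_k(t)$ and $f_\infty=\omega$, and define
\begin{equation}\label{eq:phi}
\varphi_k=-\frac{\chi(\omega)\,f_k}{3\,|df_k|_g}\,\big(H_g(f_k)-H_{\gamma_0}(f_k)\big)
\end{equation}
for $k$ large or $k=\infty$. These functions are supported in the compact set $K=\{|t|\leq R,\ |\omega|\leq\frac\pi8\}$, and we extend them by zero. The formula involves only $g$ and its first derivatives, and $f_k\to f_\infty$ smoothly near $K$. Hence $\varphi_k\to\varphi_\infty$ in $\Cc^{q,\alpha}$.

Along $E_k\cap\{|t|<R+1\}$ we have $f_k=0$, $H_{\gamma_0}(f_k)=0$ and, for large $k$, $\chi(\omega)=1$. With $\nu=\nabla^gf_k/|df_k|_g$, it follows that $\varphi_k=0$ and $\partial_\nu\varphi_k=-\frac13H_g(f_k)$ there. The mean curvature of this part of $E_k$ in the metric $e^{2\varphi_k}g$ is thus
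\[
e^{-\varphi_k}\big(H_g(f_k)+3\,\partial_\nu\varphi_k\big)=0.
\]
On $\{|t|>R\}$ the metric is round, so $E_k$ is minimal there as well.

It remains to bound $\varphi_\infty$ independently of $R$, which we do by scaling in either stereographic chart. The function $\omega$ is invariant under dilations, and \eqref{eq:phi} is unchanged when $g$ and $\gamma_0$ are multiplied by the same constant. So, for $0<r\leq1$, the function $x\mapsto\varphi_\infty(rx)$ on $\mathcal{A}=\{\frac12\leq|x|\leq2\}$ is given by the same formula, applied to the matrices $g_{ij}(rx)$ and $(\gamma_0)_{ij}(rx)$. These are uniformly positive and bounded in $\Cc^{q+1,\alpha}(\mathcal{A})$. Since $g-\gamma_0$ vanishes near $0$, Taylor's theorem shows that they differ by at most $C\varepsilon r^{q+1}$ in that norm. The formula is smooth in the $1$-jets of the two metrics and vanishes when these agree, so
\[
\|\varphi_\infty(r\,\cdot)\|_{\Cc^{q,\alpha}(\mathcal{A})}\leq C\varepsilon r^{q+1}.
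\]
Scaling back, $|D^j\varphi_\infty(x)|\leq C\varepsilon|x|^{q+1-j}$ on $B_2$ for $j\leq q$, and $[D^q\varphi_\infty]_\alpha\leq C\varepsilon$ on each annulus $r\mathcal{A}$. If $|y|\leq|x|<2$, then either $x$ and $y$ lie in a common annulus or $|x-y|\geq|x|/2$. In both cases $|D^q\varphi_\infty(x)-D^q\varphi_\infty(y)|\leq C\varepsilon|x-y|^\alpha$. The two balls $B_2$ cover $S^4$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\Phi$ and $g$ from Lemma \ref{lem:round} and $\varphi_k$ from Proposition \ref{pro:factor}, and set
\[
\gamma_k=\Phi^*(e^{2\varphi_k}g),\qquad M_k=\Phi^{-1}(E_k).
\]
Items i) and ii) hold by construction. The sequence $\gamma_k$ converges in $\Gamma(q,\alpha)$, because $\Phi^*$ is a fixed bounded operator on $\Cc^{q,\alpha}$ tensors. The metrics $e^{2\varphi_k}g$ are round on a fixed neighborhood of the poles, so Lemma \ref{lem:volind}(b) gives iii). Since $\varphi_k=0$ on $E_k$,
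\[
\mathscr{H}^3(M_k,\gamma_k)=\mathscr{H}^3(E_k,g)\leq(1+C\delta)\,\mathscr{H}^3(E_k,\gamma_0),
\]
and iv) follows from Lemma \ref{lem:volind}(a) if $\delta_0$ is small. Finally, $\|\varphi_k\|_{q,\alpha}\leq C\delta$ for large $k$, and together with the bounds of Lemma \ref{lem:round} this gives v). \qed

\section{Concluding remarks}\label{sec:concl}

\begin{enumerate}
\item Question (b) at the end of \cite{Car} asks for a fixed manifold, other than a round sphere, containing closed embedded minimal hypersurfaces of one topological type, bounded volume and unbounded index. Theorem \ref{thm:single} gives such a metric on every four-manifold, since any metric can be modified so as to be flat on a small ball. These examples contain a large round region, and they do not address the questions of \cite{Car} about arbitrary nearly round metrics.
\item The variant \cite[Theorem 1.2]{Car}, in which the hypothesis on the Weyl tensor is replaced by a condition on the curvature jets at two points, is a separate statement and is not reproved here. Our argument uses conformal flatness on an open set.
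\end{enumerate}

\appendix
\section{Proof of Theorem \ref{thm:Hsi}}\label{app}

We follow Hsiang's shooting method and claim no novelty. Another existence proof is in \cite{CS}. The contraction argument and the monotone quantity below appear, in other coordinates, in \cite[Section 3]{CLW}.

The hypersurface $\{\omega=w(t)\}$ has volume $2\pi^2\int\sech^3t\,\cos2w\,\sqrt{1+\dot w^2}\,dt$. It is therefore minimal exactly when
\begin{equation}\label{eq:ode}
\ddot w=(1+\dot w^2)(3\dot w\tanh t-2\tan2w).
\end{equation}
Along solutions, the quantity
\[
\mathcal{E}=\tfrac12\log(1+\dot w^2)-\log\cos2w\geq0\qquad\text{satisfies}\qquad\dot{\mathcal{E}}=3\dot w^2\tanh t.
\]
Its sublevel sets are compact in the phase space $(-\frac\pi4,\frac\pi4)\times\R$.

\medskip
\noindent\textsl{Step 1: leaving a circle.}
For $T\geq3$, put $s=\frac\pi4-\omega$ and look for a minimal hypersurface $\{t=\tau(s)\}$ with $\tau(0)=-T$. In terms of $z=\tau'/\sqrt{1+\tau'^2}$, the Euler--Lagrange equation is $(z\sin2s)'=-3\sin2s\,\tanh\tau\,\sqrt{1-z^2}$. We solve it in the form
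\[
z(s)=\frac{-3}{\sin2s}\int_0^s\sin2\sigma\,\tanh\tau\,\sqrt{1-z^2}\,d\sigma,\qquad\tau(s)=-T+\int_0^s\frac{z\,d\sigma}{\sqrt{1-z^2}}.
\]
Consider the odd holomorphic functions $z$ on $\{|s|<2s_0\}$ that are real on the real axis and satisfy $|z|\leq\frac12$, with the supremum norm. For small $s_0$ we have $|\tau+T|<1$, and the right-hand side of the first equation has size and Lipschitz constant $O(s_0)$, uniformly in $T$. So for a small fixed $s_0$ it is a contraction of this set, and its fixed point depends continuously on $T$.

As $\tau$ is even and analytic, the hypersurface is smooth across the circle $\{s=0,\ t=-T\}$. On $(0,s_0]$ we have $\tau<-2$, so the formula gives $z>0$, with $z(s_0)$ bounded below independently of $T$. Off the circle, this piece is thus the graph of a positive solution $w_T$ of \eqref{eq:ode} on $(-T,\tau(s_0)]$. At the endpoint $\tau(s_0)<-T+1$ we have $\mathcal{E}=-\log(z(s_0)\sin2s_0)\leq C$.

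\medskip
\noindent\textsl{Step 2: convergence.}
Since $\mathcal{E}$ is nonincreasing for $t\leq0$, the solution $w_T$ extends to $t=0$. On $[-T+1,0]$ the pair $(w_T,\dot w_T)$ stays in a compact set independent of $T$, and $\int_{-T+1}^{-1}\dot w_T^2\leq C$. Hence $\int\dot w_T^2\leq C/T$ on some unit interval $I_T\subset[-T+1,-1]$.

By \eqref{eq:ode}, the second and third derivatives of $w_T$ are uniformly bounded on $I_T$. So $\dot w_T$ and $\ddot w_T$ tend to zero uniformly on $I_T$ as $T\to\infty$, and by \eqref{eq:ode} again so does $w_T$. Monotonicity of $\mathcal{E}$ now gives $(w_T(0),\dot w_T(0))\to(0,0)$. By continuous dependence on initial data, $w_T$ is defined on any given compact interval for large $T$ and converges smoothly to zero there.

\medskip
\noindent\textsl{Step 3: closing up.}
By uniqueness for \eqref{eq:ode}, the zeros of $w_T$ are simple. Their number $n(T)$ in $(-T,0)$ is therefore finite, and it is locally constant near any $T$ with $w_T(0)\neq0$.

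Along any sequence $T\to\infty$, the functions $w_T/|(w_T(0),\dot w_T(0))|$ subconverge in $\Cc^1_{\mathrm{loc}}$ to a nonzero solution of $\ddot v=3\dot v\tanh t-4v$. The substitution $v=y\cosh^{3/2}t$ gives
\[
\ddot y+\big(4+\tfrac32\sech^2t-\tfrac94\tanh^2t\big)y=0.
\]
The coefficient is at least $7/4$, so by Sturm comparison $v$ has infinitely many negative zeros, all simple. Thus $n(T)\to\infty$, and there must be $T_k\to\infty$ with $w_{T_k}(0)=0$.

Equation \eqref{eq:ode} is invariant under $w(t)\mapsto-w(-t)$, a symmetry induced by the isometry $(z_1,z_2,x_5)\mapsto(z_2,z_1,-x_5)$ of $S^4$. Hence $w_k:=w_{T_k}$ extends to an odd solution on $(-T_k,T_k)$, and by Step 1 the closure $E_k$ of its graph is a smooth embedded minimal hypersurface. It is the union of two solid tori, with the $\theta_1$-circles collapsing in one and the $\theta_2$-circles in the other. It is therefore a three-sphere. \qed

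\end{document}
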